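\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions for the compressible PNPNS system]{A short proof of global existence for the compressible Poisson-Nernst-Planck-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marroquin and Wang proved that the three-dimensional compressible Poisson-Nernst-Planck-Navier-Stokes system has global finite energy weak solutions for $\gamma>3/2$, with no-slip, blocking and Robin boundary conditions. We give a simpler proof. The approximate solutions are obtained by alternately advancing an uncharged fluid and solving linear equations for the ions. The coupled problem then needs no fixed point, artificial viscosity or artificial pressure, and only one passage to the limit. Strong convergence of the density follows directly from the effective viscous flux, without the oscillation defect measure.
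\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compressible viscous fluid carrying $N$ species of ions is described by the Poisson-Nernst-Planck-Navier-Stokes (PNPNS) system
\begin{align}
&\partial_t\rho+\div(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\div\mathbb S-\sum_{j}\nabla c_j+\kappa\Delta\Phi\nabla\Phi,\label{mom}\\
&\partial_tc_j+\div(c_ju)=D_j\div(\nabla c_j+z_jc_j\nabla\Phi),\qquad j=1,\dots,N,\label{NP}\\
&-\kappa\Delta\Phi=q:=\sum_jz_jc_j.\label{Poi}
\end{align}
The unknowns are the density $\rho$, the velocity $u$, the concentrations $c_j$ and the potential $\Phi$. The pressure is $p(\rho)=a\rho^\gamma$ and the stress is $\mathbb S=\lambda(\div u)I+\mu(\nabla u+\nabla u^{\top})$. The constants satisfy $a,\mu,\kappa,D_j>0$, $\lambda+\frac23\mu\ge0$ and $z_j\in\mathbb R$. We work in a smooth bounded domain $\Omega\subset\mathbb R^3$ with outer normal $\nu$, and impose
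\begin{gather}
u=0,\qquad \partial_\nu c_j+z_jc_j\partial_\nu\Phi=0,\qquad \partial_\nu\Phi+\tau\Phi=V\qquad\text{on }\partial\Omega,\label{bc}\\
(\rho,\rho u,c_j)|_{t=0}=(\rho_0,m_0,c_j^0),\label{ic}
\end{gather}
where $\tau>0$ and $V=V(x)$ is smooth.

For an incompressible fluid, global weak solutions under these boundary conditions are due to Fischer and Saal \cite{FS}; see \cite{BFS,CI} for strong solutions. The compressible model was derived in \cite{WLT}. Its large-data existence theory is due to Marroquin and Wang \cite{MW}, who build on the work of Lions \cite{L} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{F1,FNP} for uncharged fluids. A periodic version with density-dependent viscosity is studied in \cite{BKT}. The recent preprints \cite{HPZ,LZ} lower the exponent $\gamma$ for uncharged fluids; we do not use them. Our purpose is to give a simpler proof of the existence theorem \cite[Theorem 1.1]{MW}.

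\subsection{Main result}
Put $Q=(0,T)\times\Omega$ and $L^rX=L^r(0,T;X(\Omega))$. We write $C_wX$ for the weakly continuous functions from $[0,T]$ to $X(\Omega)$. Let
\[
Y_j=2\nabla\sqrt{c_j}+z_j\sqrt{c_j}\,\nabla\Phi,\qquad J_j=\sqrt{c_j}\,Y_j=\nabla c_j+z_jc_j\nabla\Phi,\qquad J=\sum_jJ_j.
\]
By \eqref{Poi}, the force in \eqref{mom} equals $-J$. The form
\[
B(\psi,\chi)=\kappa\int_\Omega\nabla\psi\cdot\nabla\chi+\kappa\tau\int_{\partial\Omega}\psi\chi
\]
is an equivalent inner product on $H^1(\Omega)$. With $m=\rho u$ and $\sigma(s)=s\ln s-s+1\ge0$, the energy and the dissipation are
\begin{align*}
E&=E_f+\sum_j\int_\Omega\sigma(c_j)+\frac12B(\Phi,\Phi),& E_f&=\int_\Omega\frac{|m|^2}{2\rho}+\frac{a\rho^\gamma}{\gamma-1},\\
\cD&=\cD_f+\sum_jD_j\int_\Omega|Y_j|^2,&\cD_f&=\int_\Omega\mu|\nabla u|^2+(\lambda+\mu)(\div u)^2.
\end{align*}
Let $\Phi_1\in C^\infty(\overline\Omega)$ be the harmonic function with $\partial_\nu\Phi_1+\tau\Phi_1=V$. The data are assumed to have finite energy:
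\begin{equation}\label{data}
\begin{cases}
0\le\rho_0\in L^\gamma,\quad m_0=0\text{ on }\{\rho_0=0\},\quad |m_0|^2/\rho_0\in L^1,\quad c_j^0\ge0,\quad \sigma(c_j^0)\in L^1,\\
\Phi|_{t=0}=\Phi_1+\Phi_2^0,\text{ where }\Phi_2^0\in H^1\text{ and }B(\Phi^0_2,\psi)=\int_\Omega q^0\psi\text{ for }\psi\in C^\infty(\overline\Omega).
\end{cases}
\end{equation}
Here $q^0=\sum_jz_jc_j^0$. Following \cite{MW}, we call $(\rho,u,c,\Phi)$ a \emph{finite energy weak solution} if:
\begin{itemize}
\item $0\le\rho\in C([0,T];L^1)\cap L^\infty L^\gamma$, $u\in L^2H^1_0$ and $\rho u\otimes u\in L^1(Q)$;
\item $0\le c_j\in L^\infty L^1\cap L^1W^{1,3/2}$ and $\sqrt{c_j}\in L^2H^1$;
\item $\Phi_2:=\Phi-\Phi_1\in L^\infty H^1\cap L^1W^{3,3/2}\cap C([0,T];L^\ell)$ for $\ell<6$, equation \eqref{Poi} holds a.e., and the Robin condition holds for the traces;
\item \eqref{mass}--\eqref{NP} hold weakly with the data \eqref{ic};
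\item for every $b\in C^1[0,\infty)$ which is constant near infinity, we have weakly
\begin{equation}\label{ren}
\partial_tb(\rho)+\div(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\div u;
\end{equation}
\item $E(t)+\int_0^t\cD\le E(0)$ for $t\in[0,T]$.
\end{itemize}
Throughout, test functions for momentum equations vanish near $\partial\Omega$. Those for scalar equations are smooth up to $\partial\Omega$ and need not vanish there, which encodes zero flux.

\begin{theorem}[Existence of global weak solutions]\label{main}
Let $\gamma>\frac32$ and $T>0$, and assume \eqref{data}. Then \eqref{mass}--\eqref{ic} has a finite energy weak solution. With $D=\min_jD_j$ and $0\le T_1\le T_2\le T$, it satisfies
\begin{equation}\label{extra}
D\int_{T_1}^{T_2}\!\!\int_\Omega\Big(\sum_j\big(|\nabla\sqrt{c_j}|^2+z_j^2c_j|\nabla\Phi|^2\big)+2\kappa|\Delta\Phi|^2\Big)\le E(0)+C(T_2-T_1)\sum_j|z_j|\,\|c_j^0\|_{L^1}.
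\end{equation}
For fixed $\Omega$, $z_j$ and $D_j$, the constant $C$ depends only on $E(0)$, $V$, $\tau$ and $\kappa$.
\end{theorem}

\begin{remark}
The second line of \eqref{data} says that the initial electrostatic energy is finite. This is implicit in \cite{MW}, where $E(0)$ is used as a finite bound. It is also necessary: if a solution has $\Phi_2\in L^\infty H^1$, a weak limit of $\Phi_2(t)$ as $t\to0$ provides $\Phi_2^0$.
\end{remark}

\subsection{Difficulties and strategy of proof}
The force $-J$ has low integrability, depends on the solution, and acts even in vacuum. The proof in \cite{MW} therefore repeats the construction of \cite{FNP} with the ions included. It regularizes \eqref{Poi} to fourth order, applies Schauder's theorem twice, and takes three successive limits: Galerkin, artificial viscosity and artificial pressure. The last limit uses the Bogovskii operator and the oscillation defect measure. We replace these steps by two arguments.

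\emph{An explicit scheme.} On each short time step we freeze the force, advance the fluid, and then solve linear equations for the ions. The classical existence theorem for the fluid allows forces of the form $\rho f$. To put our force in this form, up to a small error, we lift the density to at least $\ve$ at the start of the step and use a density-weighted filter. The lifting does not change $b(\rho)$ when $b$ is constant on $[0,\ve]$, so it does not disturb the limit $\ve\to0$.

\emph{A direct proof of density compactness.} We truncate the density to $[1/k,k]$ and compare the entropy $s\ln(s/k)-s$ of the truncation with that of its weak limit. The derivative of this entropy vanishes at $s=k$, and the truncation error is then absorbed by the monotonicity of the pressure. There is no need to show first that the limit density is renormalized.

Apart from standard linear theory and functional analysis, we quote two results: existence for an uncharged fluid with a prescribed smooth force, and the DiPerna--Lions lemma. All estimates and compactness statements for the coupled system, including those for the density, are proved below.

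Several ingredients are borrowed. The energy cancellation and the argument for Lemma~\ref{fisher} are from \cite{MW}, and the use of $\sqrt{c_j}$ is from \cite{FS,MW}. Time lags go back at least to \cite{CKN}, and a time discretization is used for a related fluid-particle model in \cite{CKT}. The filter is Favre's \cite{Fa}. The effective viscous flux method is that of \cite{L}, with the div-curl estimate noted in \cite{FMN}. Renormalizing the weak limit of a truncation is an idea of \cite{F1}. We have not found the lifting scheme, or the absorption argument of Subsection~\ref{strong}, in the literature.

\subsection{Organization of the paper}
Section~\ref{S2} extracts gradient bounds from the dissipation and states the quoted results. Section~\ref{S3} constructs the approximate solutions. Section~\ref{S4} passes to the limit and proves Theorem~\ref{main}.

\section{Energy Dissipation and Auxiliary Results}\label{S2}

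The dissipation controls only the sums $Y_j$. The first lemma separates their two terms.

\begin{lemma}\label{fisher}
Let $c_j\ge0$ with $\sqrt{c_j}\in H^1(\Omega)$. Let $\Phi\in H^2(\Omega)$ satisfy the Robin condition in \eqref{bc}, $\|\Phi\|_{H^1}\le M$, and $-\int_\Omega q\Delta\Phi=\kappa\int_\Omega|\Delta\Phi|^2$. Then
\[
\int_\Omega\sum_j\big(|\nabla\sqrt{c_j}|^2+z_j^2c_j|\nabla\Phi|^2\big)+2\kappa|\Delta\Phi|^2\le\sum_j\int_\Omega|Y_j|^2+C_M\sum_j|z_j|\,\|c_j\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We have $|Y_j|^2=4|\nabla\sqrt{c_j}|^2+z_j^2c_j|\nabla\Phi|^2+2z_j\nabla c_j\cdot\nabla\Phi$. Since $q\in W^{1,3/2}$, Green's formula gives
\[
2\int_\Omega\nabla q\cdot\nabla\Phi=2\kappa\int_\Omega|\Delta\Phi|^2+2\int_{\partial\Omega}q\,(V-\tau\Phi).
\]
The trace map on $H^1(\Omega)$ is bounded into $L^4(\partial\Omega)$ and compact into $L^{8/3}(\partial\Omega)$. Hence, for every $\delta>0$,
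\[
2\int_{\partial\Omega}c_j|V-\tau\Phi|\le C_M\|\sqrt{c_j}\|^2_{L^{8/3}(\partial\Omega)}\le\delta\|\nabla\sqrt{c_j}\|_{L^2}^2+C_{M,\delta}\|c_j\|_{L^1}.
\]
Choose $\delta$ with $\delta\max_j|z_j|\le3$.
\end{proof}

From now on $\gamma>3/2$, so that $\gamma_*:=2\gamma/(\gamma+1)>6/5$. The next result is the classical theorem of \cite{L,FNP}. For the version with a force see \cite[Theorem 2.1]{F2}, and for this form of the energy inequality see \cite[Section 3]{FMN}.

\begin{theorem}[Uncharged fluid]\label{fluid}
Let $f\in C^\infty(\overline\Omega)^3$, and let $\hat\rho\ge0$ and $\hat m$ satisfy $E_f(\hat\rho,\hat m)<\infty$. On any interval $I=[t',t'']$ there are $0\le\rho\in C(I;L^1)\cap L^\infty(I;L^\gamma)$ and $u\in L^2(I;H^1_0)$, with $m=\rho u$ weakly continuous in $L^{\gamma_*}$ and $(\rho,m)(t')=(\hat\rho,\hat m)$, which solve \eqref{mass}, \eqref{ren} and
\[
\partial_tm+\div(m\otimes u)+\nabla p(\rho)=\div\mathbb S+\rho f
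\]
weakly, and satisfy
\[
E_f(t)+\int_{t'}^t\cD_f\le E_f(\hat\rho,\hat m)+\int_{t'}^t\!\int_\Omega\rho f\cdot u.
\]
\end{theorem}

The inequality extends from a.e.\ $t$ to every $t\in I$, since $E_f$ is convex and weakly lower semicontinuous in $(\rho,m)$. By \eqref{mass} and one-sided mollification of $b$, equation \eqref{ren} extends to continuous, piecewise $C^1$ functions $b$ that are affine near infinity, with $b'$ the left derivative. We call such $b$ \emph{admissible}.

\begin{lemma}[DiPerna--Lions \cite{DL}; see also {\cite[Chapter 6]{NS}}]\label{DL}
Let $u\in L^2H^1_0$, $w\in L^\infty(Q)$ and $r\in L^2(Q)$, extended by zero outside $\Omega$, satisfy
\begin{equation}\label{tr}
\partial_tw+\div(wu)=r\qquad\text{in }(0,T)\times\mathbb R^3.
\end{equation}
Then $w\in C([0,T];L^1)$, and for every $\Lambda\in C^1(\mathbb R)$,
\[
\frac{d}{dt}\int_\Omega\Lambda(w)=\int_\Omega\big(\Lambda(w)-w\Lambda'(w)\big)\div u+\Lambda'(w)\,r.
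\]
\end{lemma}

\begin{lemma}\label{prod}
Let $\ell>6/5$. If $w_\ve\to w$ in $C_wL^\ell$ and $v_\ve\rightharpoonup v$ in $L^2W^{1,s}$ for all $1<s<2$, then $\int_Q\phi\,w_\ve v_\ve\to\int_Q\phi\,wv$ for every $\phi\in C^\infty(\overline Q)$.
\end{lemma}

\begin{proof}
Since $\ell'<6$, the embedding $W^{1,s}\subset L^{\ell'}$ is compact for $s$ close to $2$. Thus $w_\ve\to w$ strongly in $L^\infty(W^{1,s})^*$.
\end{proof}

\section{Approximation Scheme}\label{S3}

If $c_j^0=0$ we take $c_j=0$ and discard that species. Let $A$ be the self-adjoint operator on $L^2(\Omega)$ associated with $B$, that is, $-\kappa\Delta$ with the homogeneous Robin condition. Fix $0<\ve<1/2$. Let $\Pi=\Pi_\ve$ and $P=P_\ve$ be the spectral projections onto the eigenvalues at most $1/\ve$ of $A$ and of the vector Dirichlet Laplacian, respectively. Both have finite rank and smooth range, and $Pv=0$ on $\partial\Omega$. For given concentrations $c$, define
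\begin{equation}\label{Phig}
\Phi[c]=\Phi_1+A^{-1}\Pi q,\qquad g[c]=-P\Big(\sum_j\nabla c_j+q\nabla\Phi[c]\Big).
\end{equation}
In this section $\Phi=\Phi[c]$ and $\Phi_2=A^{-1}\Pi q$, and $Y_j$, $J_j$, $\cD$ are formed with this potential. In particular $g[c]=-PJ$. The approximate energy is $E_\ve=E_f+E_c$, where
\[
E_c=\sum_j\int_\Omega\sigma(c_j)+\frac12B(\Phi_2,\Phi_2)+\int_\Omega q\Phi_1+\frac12B(\Phi_1,\Phi_1).
\]

\begin{proposition}\label{approx}
For each $\ve$ there are $\rho\ge0$, $u\in L^2H^1_0$, $m=\rho u\in C_wL^{\gamma_*}$, $0<c_j\in L^2H^1$, and errors $e,\xi$ with $\|e\|_{L^\infty H^{-1}}+\|\xi\|_{L^\infty(Q)}\le\ve$, such that:
\begin{enumerate}
\item if $b$ is admissible and constant on $[0,\ve]$, then $b(\rho)\in C([0,T];L^1)$ solves \eqref{ren} with initial value $b(\rho_0)$;
\item $m(0)=m_0$, $c_j(0)=\exp(-\ve A)c_j^0$, and weakly
\begin{align}
&\partial_tm+\div(m\otimes u)+\nabla p(\rho)=\div\mathbb S-PJ+e,\label{amom}\\
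&\partial_tc_j+\div(c_jPu)=D_j\div(J_j+z_jc_j\xi);\label{aNP}
\end{align}
\item uniformly in $t\in[0,T]$, as $\ve\to0$,
\begin{equation}\label{aen}
E_\ve(t)+(1-\ve)\int_0^t\cD\le E(0)+o(1).
\end{equation}
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. It uses a time step $h\le1$ with $T/h\in\mathbb N$, which will be chosen in terms of $\ve$. Constants $C$ are independent of $\ve$ and $h$, and constants $C_\ve$ are independent of $h$.

\subsection{The time steps}
Let $\eta\ge0$ be a smooth even mollifier supported in the unit ball, with $\eta(0)>0$. Let $K$ be convolution with its rescaling to radius $\sqrt h$, acting on functions extended by zero. Since $\Omega$ is smooth, $K1_\Omega\ge1/C$ on $\Omega$.

Start from $\rho(0-)=\rho_0$, $m(0)=m_0$ and $c_j(0)=\exp(-\ve A)c_j^0$. The last function is smooth and, by the strong maximum principle and Hopf's lemma, positive on $\overline\Omega$. Given the state at $t_n=nh$, put
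\[
\hat\rho=\max\{\rho(t_n-),\ve\},\qquad\hat\Phi=\Phi[c(t_n)],\qquad\hat g=g[c(t_n)],\qquad f=K\Big(\frac{\hat g}{K\hat\rho}\Big),
\]
and perform two operations on $[t_n,t_{n+1}]$.

First, let $(\rho,u)$ be given by Theorem~\ref{fluid} with data $(\hat\rho,m(t_n))$ and force $f$.

Second, solve the linear zero-flux problems
\begin{equation}\label{lin}
\partial_tc_j+\div(c_jPu)=D_j\div(\nabla c_j+z_jc_j\nabla\hat\Phi),
\end{equation}
starting from $c_j(t_n)$. The drift is in $L^2L^\infty$, so there is a unique solution $c_j\in L^2H^1$ with $\partial_tc_j\in L^2(H^1)^*$. It conserves mass and obeys the comparison principle. The functions $\theta(t)\exp(-z_j\hat\Phi)$ have zero boundary flux, and they are super- and subsolutions when
\[
\theta>0,\qquad\theta'/\theta=\pm\|\div Pu-z_jPu\cdot\nabla\hat\Phi\|_{L^\infty}.
\]
Hence $c_j$ stays between two positive constants.

This defines the functions on $[0,T]$; we take $\rho$ right-continuous at the restarts. Neither $m$ nor $c$ jumps there, and $b(\rho)$ does not jump if $b$ is constant on $[0,\ve]$. This proves (1), and also (2) with
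\[
e=\rho f-g[c],\qquad\xi=\nabla(\hat\Phi-\Phi).
\]

\subsection{Estimates of the errors}
Lifting the density does not increase the kinetic energy. It increases the internal energy by $\int_\Omega\beta(\rho(t_n-))$, where $\beta(s)=\frac a{\gamma-1}(\ve^\gamma-s^\gamma)_+$. For $n=0$ this is at most $C\ve$. For $n\ge1$ we have $\beta(\rho(t_{n-1}))=0$ and $|\beta(s)-s\beta'(s)|\le C\ve$. Equation \eqref{ren} on the preceding step therefore bounds the increase by $C\ve\int_{t_{n-1}}^{t_n}\int_\Omega|\div u|$. Summing over the steps and using Young's inequality, we obtain
\begin{equation}\label{fen}
E_f(t)+(1-\ve)\int_0^t\cD_f\le E_f(\rho_0,m_0)+C\ve+\int_0^t\!\int_\Omega\rho f\cdot u.
\end{equation}

Integrate by parts in the coefficients of $P\nabla c_j$. Then \eqref{Phig} shows that $\Phi[c]$ and $g[c]$ are polynomials, with smooth functions as coefficients, in finitely many moments $\int_\Omega c_j\psi$, $\psi\in C^\infty(\overline\Omega)$. Conservation of the ion masses thus gives $\|\hat\Phi\|_{C^1}+\|\hat g\|_{L^\infty}\le C_\ve$. As $K\hat\rho\ge\ve/C$ on $\Omega$, also $\|f\|_{L^\infty}\le C_\ve$.

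Since $\int_\Omega\rho|u|\le C(1+E_f)$, Gronwall's lemma in \eqref{fen} bounds $\sup_tE_f$ and $\|u\|_{L^2H^1}$ by $C_\ve$. So $\|Pu\|_{L^2L^\infty}\le C_\ve$, and testing \eqref{lin} with $c_j$ gives
\[
\|c_j\|_{L^2H^1}+\|\partial_tc_j\|_{L^2(H^1)^*}\le C_\ve.
\]
The moments are therefore $\frac12$-H\"older continuous in time, and
\begin{equation}\label{lag}
\|\xi\|_{L^\infty(Q)}+\|\hat g-g[c]\|_{L^\infty(Q)}\le C_\ve h^{1/2}.
\end{equation}

Next let $\varphi\in H^1_0(\Omega)^3$ and $t_n\le t<t_{n+1}$. By the symmetry of $K$,
\[
\int_\Omega(\rho f-\hat g)\cdot\varphi=\int_\Omega\frac{\hat g}{K\hat\rho}\cdot\Big(\big[K(\rho\varphi)-\varphi K\rho\big]+\varphi K(\rho-\hat\rho)\Big).
\]
Interpolating between $L^2$ and $L^6$ gives $\|\varphi(\cdot-y)-\varphi\|_{L^3}\le C|y|^{1/2}\|\varphi\|_{H^1}$. The bracket therefore has $L^1$ norm at most $Ch^{1/4}\|\rho\|_{L^{3/2}}\|\varphi\|_{H^1}$. By \eqref{mass}, $K(\rho-\hat\rho)=-\int_{t_n}^t\div Km$, whose $L^{6/5}$ norm is at most $Ch^{1/2}\|m\|_{L^\infty L^{6/5}}$. Together with \eqref{lag}, this gives
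\begin{equation}\label{err}
\|e\|_{L^\infty H^{-1}}\le C_\ve h^{1/4}.
\end{equation}

\subsection{Energy estimates}
We have $\frac d{dt}\frac12B(\Phi_2,\Phi_2)=\langle\partial_tq,\Phi_2\rangle$. Test \eqref{aNP} with $\ln c_j+z_j\Phi\in L^2H^1$, whose gradient is $J_j/c_j$, and sum over $j$:
\[
\frac{d}{dt}E_c+\sum_jD_j\int_\Omega|Y_j|^2=\int_\Omega PJ\cdot u-\sum_jD_jz_j\int_\Omega J_j\cdot\xi.
\]
Integrate in time and add \eqref{fen}, where $\rho f=-PJ+e$. The terms $PJ\cdot u$ cancel. By \eqref{lag} and \eqref{err}, the terms containing $e$ and $\xi$ are at most $C_\ve h^{1/4}$. We now fix $h=h(\ve)$ so small that these terms, and the norms of the errors, add up to at most $\ve$.

It remains to bound $E_c$ at $t=0$. The operator $\exp(-\ve A)$ has a symmetric nonnegative kernel of mass at most one, and tends strongly to the identity on $L^1$. Jensen's inequality and $\sigma(0)=1$ give
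\[
\int_\Omega\sigma(c_j(0))\le\int_\Omega\sigma(c_j^0)+\int_\Omega\big(1-\exp(-\ve A)1\big)=\int_\Omega\sigma(c_j^0)+o(1).
\]
Moreover, $\Phi_2(0)=\Pi\exp(-\ve A)\Phi_2^0\to\Phi_2^0$ in $H^1$, and $\int_\Omega q(0)\Phi_1\to\int_\Omega q^0\Phi_1=B(\Phi_2^0,\Phi_1)$. This proves \eqref{aen} and Proposition~\ref{approx}.\qed

\section{Vanishing Regularization}\label{S4}

We attach the index $\ve$ to the functions of Proposition~\ref{approx} and let $\ve\to0$, passing to subsequences without comment.

\subsection{Convergence of the approximate solutions}\label{conv}
The ion masses are bounded, and hence so is $\int_\Omega q_\ve\Phi_1$, the only term of $E_\ve$ that can be negative. Thus \eqref{aen} bounds all the other terms of the energy, and the dissipation. Lemma~\ref{fisher} applies because $-\kappa\Delta\Phi_\ve=\Pi q_\ve$ and $\Pi$ is an orthogonal projection. With elliptic regularity, we obtain uniform bounds for
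\begin{gather*}
\rho_\ve\in L^\infty L^\gamma,\qquad m_\ve\in L^\infty L^{\gamma_*},\qquad\rho_\ve|u_\ve|^2,\ \sigma(c_j^\ve)\in L^\infty L^1,\qquad u_\ve,\ Pu_\ve\in L^2H^1_0,\\
\sqrt{c_j^\ve}\in L^\infty L^2\cap L^2H^1,\qquad Y_j^\ve\in L^2(Q),\qquad\Phi_\ve\in L^\infty H^1\cap L^2H^2.
\end{gather*}
Let $u_\ve\rightharpoonup u$ in $L^2H_0^1$ and $\Phi_\ve\rightharpoonup\Phi$ in $L^2H^2$. Then also $Pu_\ve\rightharpoonup u$.

\emph{The ions.} By interpolation, $\sqrt{c_j^\ve}$ is bounded in $L^{10/3}(Q)\cap L^8L^{12/5}$. So $c_j^\ve$ is bounded in $L^{5/4}W^{1,5/4}\cap L^4L^{6/5}$, and $J_j^\ve$ in $L^{5/4}(Q)$. By \eqref{aNP}, $\partial_tc_j^\ve$ is bounded in $L^{5/4}(H^3)^*$. The Aubin--Lions lemma gives $c_j^\ve\to c_j$ in $L^{5/4}(Q)$, hence in $L^2L^{6/5}$. The entropy bound and the Arzel\`a--Ascoli theorem give convergence in $C_wL^1$ as well.

Since $Pu_\ve$ and $\nabla\Phi_\ve$ converge weakly in $L^2L^6$, their products with $c_j^\ve$ converge to the corresponding products. Also $\sqrt{c_j^\ve}\to\sqrt{c_j}$ in $L^2(Q)$. Therefore $J_j^\ve\rightharpoonup J_j$ in $L^{5/4}(Q)$ and $Y_j^\ve\rightharpoonup Y_j$ in $L^2(Q)$, and \eqref{NP} holds with its initial and boundary conditions.

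\emph{The potential.} For each eigenfunction $\psi$ of $A$ and all small $\ve$, we have $B(\Phi_2^\ve,\psi)=\int_\Omega q_\ve\psi$, and this converges uniformly in $t$. Hence $\Phi_\ve\to\Phi$ in $C_wH^1$, and \eqref{Poi} holds with the Robin condition. In particular $\Phi\in C([0,T];L^\ell)$ for $\ell<6$. From $\sqrt{c_j}\in L^2H^1$ we get $c_j\in L^1W^{1,3/2}$, and elliptic regularity gives $\Phi_2\in L^1W^{3,3/2}$.

\emph{The fluid.} The embedding $L^{5/4}(\Omega)\subset H^{-1}(\Omega)$ is compact, and $P\to I$ strongly on $H^{-1}$. Thus $\|I-P\|_{L^{5/4}\to H^{-1}}\to0$, and the force in \eqref{amom} satisfies
\begin{equation}\label{force}
F_\ve:=-PJ_\ve+e_\ve=-J_\ve+o(1)\qquad\text{in }L^{5/4}H^{-1}.
\end{equation}
Equation \eqref{amom} bounds $\partial_tm_\ve$ in $L^{5/4}H^{-3}$, so $m_\ve\to m$ in $C_wL^{\gamma_*}$ and $m(0)=m_0$. The function $\tilde\rho_\ve=\max\{\rho_\ve,\ve\}$ differs from $\rho_\ve$ by at most $\ve$. By Proposition~\ref{approx}(1),
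\[
\partial_t\tilde\rho_\ve+\div(\tilde\rho_\ve u_\ve)=\ve1_{\{\rho_\ve\le\ve\}}\div u_\ve.
\]
Hence $\tilde\rho_\ve\to\rho$ in $C_wL^\gamma$ and $\rho(0)=\rho_0$. Lemma~\ref{prod} shows that $m=\rho u$, that \eqref{mass} holds, and that $m_\ve\otimes u_\ve\to m\otimes u$ in distributions.

\emph{The energy.} The identity $\int_\Omega q\Phi_1=B(\Phi_2,\Phi_1)$ holds for a.e.\ $t$ by \eqref{Poi}, and for every $t$ by weak continuity. So lower semicontinuity in \eqref{aen} gives $E(t)+\int_0^t\cD\le E(0)$ for every $t$. In particular $\|\Phi(t)\|_{H^1}^2\le CE(0)$ and $\int_0^T\cD\le E(0)$. Apply Lemma~\ref{fisher} to the limit at a.e.\ time, multiply by $D$, and integrate over $(T_1,T_2)$. Since $\|c_j(t)\|_{L^1}=\|c_j^0\|_{L^1}$, this proves \eqref{extra}.

Only the strong convergence and time continuity of the density, and their consequences for the pressure and for \eqref{ren}, remain.

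\subsection{Integrability of the pressure and the effective viscous flux}
Both come from one identity. Put $\bar\mu=\lambda+2\mu$, and let $\Delta^{-1}$ be the Newtonian potential on $\mathbb R^3$.

\begin{lemma}\label{test}
Let $u,w,r$ be as in Lemma~\ref{DL}. Put $W=\nabla\Delta^{-1}w$ and $Z=\partial_tW+(u\cdot\nabla)W$. For $1<s<2$ and $1/s=1/2+1/\ell$,
\begin{equation}\label{WZ}
\|W\|_{L^\infty W^{1,\ell}}\le C\|w\|_{L^\infty L^\ell},\qquad\|Z\|_{L^2W^{1,s}}\le C\big(\|r\|_{L^2L^s}+\|u\|_{L^2H^1}\|w\|_{L^\infty L^\ell}\big).
\end{equation}
Suppose also that $m\in L^\infty L^{\gamma_*}$, $\pi\in L^1_{\rm loc}(Q)$ and $F\in L^{5/4}H^{-1}$ satisfy
\[
\partial_tm+\div(m\otimes u)+\nabla\pi=\div\mathbb S+F.
\]
Then, with $G=\pi-\bar\mu\div u$ and $\phi\in C_c^\infty(Q)$,
\begin{multline}\label{id}
\int_Q\phi\,Gw=-\int_Q\phi\,m\cdot Z-\int_0^T\langle F,\phi W\rangle\\
-\int_QW\cdot\big[(\partial_t\phi+u\cdot\nabla\phi)\,m+G\nabla\phi-\mu\curl u\times\nabla\phi\big].
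\end{multline}
\end{lemma}

\begin{proof}
The bound on $W$ is the Calder\'on--Zygmund estimate. By \eqref{tr}, $\partial_tW=\nabla\Delta^{-1}(r-\div(wu))$, which lies in $L^2(0,T;L^2\cap L^6(\mathbb R^3))$. Since $\div W=w$ and $\curl W=0$, we have, summing over $j$ and, in the first formula, over $i$,
\[
\div Z=r-w\div u+\partial_iu_j\,\partial_jW_i,\qquad\partial_kZ_i-\partial_iZ_k=\partial_ku_j\,\partial_jW_i-\partial_iu_j\,\partial_jW_k.
\]
At fixed time these formulas are immediate for smooth $w$, and they extend by density. The bound on $Z$ follows from $\|\nabla Z\|_{L^s(\mathbb R^3)}\le C\|(\div Z,\curl Z)\|_{L^s(\mathbb R^3)}$ and Sobolev's inequality.

For \eqref{id}, write $\div\mathbb S=\bar\mu\nabla\div u-\mu\curl\curl u$ and test with $\phi W$. Space-time mollification justifies this test. Indeed, $\div(\phi W)$ is bounded, $\partial_t(\phi W)\in L^2L^6$, $\nabla(\phi W)\in L^\infty L^\ell$ for all finite $\ell$, and $m\otimes u\in L^2L^{1+\delta}$ for some $\delta>0$.
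\end{proof}

For an integer $k\ge2$ and $\ve<1/k$, we apply the lemma to \eqref{amom} twice, with $G_\ve=p(\rho_\ve)-\bar\mu\div u_\ve$.

First take $w=\ln\min\{\max\{\rho_\ve,1\},k\}$, for which $r=(w-1_{\{1<\rho_\ve\le k\}})\div u_\ve$. For $s$ close to $2$, the right-hand sides of \eqref{WZ} are bounded independently of $k$ and $\ve$. Hence so are $W$ in $L^\infty(Q)$, $Z$ in $L^2L^{\gamma_*'}$, and the right-hand side of \eqref{id}. The integral of $\phi\,w\div u_\ve$ is bounded too. Letting $k\to\infty$ gives
\[
\int_Q\phi\,p(\rho_\ve)\ln^+\!\rho_\ve\le C_\phi\qquad(\phi\ge0).
\]
Thus $p(\rho_\ve)\rightharpoonup\overline p$ in $L^1_{\rm loc}(Q)$, and the limit solves \eqref{mom} with $\overline p$ in place of $p(\rho)$.

Next fix $k$ and take
\[
w_\ve=\min\{\max\{\rho_\ve,1/k\},k\},\qquad r_\ve=\big(k1_{\{\rho_\ve>k\}}+k^{-1}1_{\{\rho_\ve\le1/k\}}\big)\div u_\ve.
\]
By Proposition~\ref{approx}(1) they satisfy \eqref{tr}, with an initial value independent of $\ve$. Along one subsequence for all $k$, we have $w_\ve\to w$ in $C_wL^\ell$ for all finite $\ell$, and $r_\ve\rightharpoonup r$ in $L^2(Q)$. Here $1/k\le w\le k$, and $(u,w,r)$ satisfies \eqref{tr} by Lemma~\ref{prod}.

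The map $\nabla\Delta^{-1}:L^4(\Omega)\to C(\overline\Omega)$ is compact, so $W_\ve\to W$ uniformly on $\overline Q$. Also $\nabla W_\ve\to\nabla W$ in $C_wL^2$. By Lemma~\ref{prod} and \eqref{WZ}, $Z_\ve\rightharpoonup Z$ in $L^2W^{1,s}$ for all $1<s<2$. A second use of Lemma~\ref{prod} gives $\int_Q\phi\,m_\ve\cdot Z_\ve\to\int_Q\phi\,m\cdot Z$.

The force term in \eqref{id} converges by \eqref{force}. So does the last term, since its bracket is bounded in $L^1(Q)$ and converges in distributions. Now compare with \eqref{id} for the limit equation, where $G=\overline p-\bar\mu\div u$ and $F=-J$. We find $\int_Q\phi\,G_\ve w_\ve\to\int_Q\phi\,Gw$. Since $G_\ve\rightharpoonup G$ in $L^1_{\rm loc}(Q)$, this says that
\begin{equation}\label{evf}
\int_Q\phi\,\big(p(\rho_\ve)-\bar\mu\div u_\ve\big)(w_\ve-w)\to0\qquad\text{for all }\phi\in C_c^\infty(Q).
\end{equation}

\subsection{Strong convergence of the density}\label{strong}
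Keep $k$, $w_\ve$ and $w$ as above, and fix $t\in[0,T]$. Put $Q_t=(0,t)\times\Omega$ and
\[
X_\ve=(k-w)1_{\{\rho_\ve>k\}}.
\]
Below, $o(1)$ refers to $\ve\to0$ with $k$ fixed, and $C$ is independent of $k$.

The pressure and the truncation are nondecreasing, and the truncation leaves $w$ fixed. On $\{\rho_\ve>k\}$ we also have $\rho_\ve^\gamma-w^\gamma\ge k^{\gamma-1}(k-w)$. Therefore
\[
\big(p(\rho_\ve)-p(w)\big)(w_\ve-w)\ge ak^{\gamma-1}X_\ve^2\qquad\text{a.e.\ in }Q.
\]
Since $p(w)(w_\ve-w)\rightharpoonup0$, relation \eqref{evf} gives, for $\phi\ge0$,
\begin{equation}\label{gain}
\liminf_{\ve\to0}\int_Q\phi\,\Big((w_\ve-w)\div u_\ve-\frac a{\bar\mu}k^{\gamma-1}X_\ve^2\Big)\ge0.
\end{equation}
The expression in parentheses is bounded in $L^2(Q)$, so \eqref{gain} also holds for $\phi=1_{Q_t}$.

Apply Lemma~\ref{DL} to $w_\ve$ and to $w$, with $\Lambda(s)=s\ln(s/k)-s$ on $[1/k,k]$. Here $\Lambda'=\ln(s/k)$ and $\Lambda-s\Lambda'=-s$. The initial values agree. Subtracting, and using $r_\ve\rightharpoonup r$ and $\div u_\ve\rightharpoonup\div u$, we get
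\begin{equation}\label{diff}
\int_\Omega\big(\Lambda(w_\ve)-\Lambda(w)\big)(t)=\int_{Q_t}\Big(-(w_\ve-w)\div u_\ve+r_\ve\ln\frac{w_\ve}w\Big)+o(1).
\end{equation}
The convex function $s\mapsto\ln(k/s)$ lies below its chord on $[1/k,k]$, so $k\ln(k/w)\le3(k-w)\ln k$. Considering the two sets on which $r_\ve$ can be nonzero, we obtain
\[
\Big|r_\ve\ln\frac{w_\ve}w\Big|\le\Big(3X_\ve+\frac2k\Big)\ln k\,|\div u_\ve|\le\frac a{\bar\mu}k^{\gamma-1}X_\ve^2+C\,\frac{\ln^2k}{k^{\gamma-1}}|\div u_\ve|^2+\frac{2\ln k}k|\div u_\ve|.
\]
By \eqref{gain}, the first term on the right is absorbed in \eqref{diff}. Hence
\[
\limsup_{\ve\to0}\int_\Omega\big(\Lambda(w_\ve)-\Lambda(w)\big)(t)\le\omega_k:=C\Big(\frac{\ln^2k}{k^{\gamma-1}}+\frac{\ln k}k\Big).
\]
We have $w_\ve(t)\rightharpoonup w(t)$ and
\[
\Lambda(x)-\Lambda(y)-\Lambda'(y)(x-y)=x\ln\frac xy-x+y\ge(\sqrt x-\sqrt y)^2.
\]
The $L^1$ norms of $w_\ve(t)$ and $w(t)$ are bounded independently of $k$. The Cauchy--Schwarz inequality thus gives $\limsup_\ve\|w_\ve(t)-w(t)\|_{L^1}\le C\omega_k^{1/2}$. Finally, the $L^\gamma$ bound and weak lower semicontinuity yield
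\begin{equation}\label{tail}
\|\rho_\ve(t)-w_\ve(t)\|_{L^1}+\|\rho(t)-w(t)\|_{L^1}\le C(k^{1-\gamma}+k^{-1}),
\end{equation}
uniformly in $t$. Letting $k\to\infty$ shows that $\rho_\ve(t)\to\rho(t)$ in $L^1(\Omega)$ for every $t$, and therefore $\rho_\ve\to\rho$ in $L^1(Q)$.

It follows that $\overline p=p(\rho)$, so \eqref{mom} holds. Each $w$ belongs to $C([0,T];L^1)$ by Lemma~\ref{DL}, and by \eqref{tail} so does $\rho$. For $b$ as in \eqref{ren}, apply Proposition~\ref{approx}(1) to $s\mapsto b(\max\{s,\ve\})$. The strong convergence of $\rho_\ve$ and the weak convergence of $u_\ve$ give \eqref{ren} in the limit. Together with Subsection~\ref{conv}, this proves Theorem~\ref{main}.\qed

\end{document}
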